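# Near-Optimal Memory Lower Bounds for Detecting Planted Bicliques

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the memory needed to detect a $k\times k$ biclique planted in a random $n\times n$ bipartite graph whose adjacency lists arrive in a stream. Garg, Hastings, Pabbaraju and Sharan proved that $p$ passes require $\tilde\Omega(n^2/(pk^4))$ bits, while one pass and $\tilde O(n^2/k^2)$ bits suffice. We close this gap for $k\le n^{1/3-o(1)}$ by proving a lower bound of $\tilde\Omega(n^2/(pk^{2+o(1)}))$ for every $p$. For all $k$ up to order $\sqrt{n/\log n}$ we prove $\tilde\Omega(n^2/(pk^3))$, and this factor-$k$ improvement holds at every edge density. As consequences, we obtain near-optimal memory-sample tradeoffs and a near-optimal bound for approximating the maximum biclique under vertex arrivals.

The first bound exceeds what the usual simulation by a blackboard protocol can give. Its proof follows the likelihood ratio down a binary tree of time intervals, keeping track only of the rows that the algorithm remembers well at each scale.

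## 1 Introduction

Planted clique and its bipartite version are standard examples of problems that are statistically easy but appear to be computationally hard. When the limited resource is memory, such hardness can be proved unconditionally. We ask how much memory is needed for the following problem.

**Problem 1.1 (Planted biclique).** The rows of a matrix $X\in\{0,1\}^{m\times n}$ arrive in order. The goal is to distinguish two distributions.

1. *Null:* the entries are independent $\mathrm{Ber}(q)$ variables.
2. *Planted:* draw a null matrix and uniformly random sets $R\subseteq[m]$ and $S\subseteq[n]$ of sizes $r$ and $k$. Set all entries in $R\times S$ to $1$.

The *advantage* of an algorithm is the difference between its two acceptance probabilities. It *solves* the problem if its advantage is at least $1/3$.

Garg, Hastings, Pabbaraju and Sharan [GHPS26, Theorem 5.2 and Remark 5.3] showed that for $k=O(\sqrt{qn/\log(mn)})$, an algorithm with $p$ passes and $s$ bits of memory needs
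$$ps=\Omega\left(\frac{qmn}{r^2k^2\log(mn)}\right).$$
To our knowledge this is the best previous bound. For $q=1/2$ and $r,k$ above a large multiple of $\log(mn)$, it suffices to store an $\tilde O(m/r)\times\tilde O(n/k)$ submatrix and search it (see also [BLSVY18]). In the square case, [GHPS26] thus left a gap between $n^2/k^4$ and $n^2/k^2$.

### 1.1 Our results

Our main theorem says that storing a submatrix is essentially optimal over a polynomial range of sizes.

**Theorem 1.2 (Informal version of Theorem 5.1).** *Let $m=n$, $q=1/2$ and $r=k\le n^{1/3-o(1)}$. Solving Problem 1.1 requires $ps=\tilde\Omega(n^2/k^{2+o(1)})$.*

Our second theorem covers all the parameters of the biclique bound in [GHPS26].

**Theorem 1.3 (Informal version of Theorem 4.1).** *For $k$ at most a small multiple of $\sqrt{qn/\log m}$, solving Problem 1.1 requires*
$$ps+k=\Omega\left(\frac{qmn}{r^2k\log m}\right).$$

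This gains a factor of $k$ whenever the earlier bound on $ps$ exceeds a large constant.

We do not settle the range $n^{1/3}\ll k\ll\sqrt n$, where the answer lies between $n^2/k^3$ and $n^2/k^2$. Both theorems hold even if $S$ is announced after the last pass. For that variant, $n^2/k^3$ is the correct answer in this range (Remark 6.2).

### 1.2 Applications to memory-sample tradeoffs and graph streaming

In the *distributional* planted biclique problem [FGRVX17], $q=1/2$ and each of the $m$ rows joins $R$ independently with probability $k/n$. The lower bound of [GHPS26] is $\tilde\Omega(n^3/(pmk^4))$. The table gives our bounds for constant $p$ and $\log n\ll k\le n^{1/2-\Omega(1)}$, ignoring factors $n^{o(1)}$.

| Number of samples | Our lower bound | One-pass upper bound |
|---|---|---|
| $n/k\ll m\ll n^2/k^3$ | $n^2/k^2$ | $n^2/k^2$ |
| $n^2/k^3\ll m\ll n^2/k^2$ | $n^3/(mk^3)$ | $n^2/k^2$ |
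| $n^2/k^2\ll m\ll n^3/k^4$ | $n^3/(mk^3)$ | $n^3/(mk^3)$ |

Beyond $n^3/k^4$ samples, counting edges suffices. For $k=n^{o(1)}$, nearly quadratic memory is therefore necessary until the number of samples is nearly quadratic, at which point nearly linear memory suffices.

We also show that an $\alpha$-approximation of the maximum biclique under vertex arrivals requires $ps=\tilde\Omega(n^2/\alpha^{2+o(1)})$ for $\alpha\le n^{1/3-\Omega(1)}$ (Corollary 5.5). The previous lower bound was $\tilde\Omega(n^2/\alpha^3)$ [GHPS26], and the upper bound is $\tilde O(n^2/\alpha^2)$.

### 1.3 Other related work

The proof in [GHPS26] combines a distributed data processing inequality, extending [BGMNW16], with the multi-pass information cost of [BGLWWZ24]. Rashtchian, Woodruff, Ye and Zhu [RWYZ21] treat adversarially ordered edges, and Chen and Grossman [CG19] treat the broadcast congested clique. Branching-program methods give superlinear one-pass memory bounds for noisy parities [GKLR21] and non-Gaussian component analysis [PGVSV26].

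## 2 Technical Overview

In this section $m=n$, $r=k$ and $q=1/2$.

### 2.1 A data processing inequality for sparse signals

The argument of [GHPS26] hides all of $S$ in one block of about $k^2$ columns and takes a direct sum over $n/k^2$ blocks. We instead put one planted column in each of $k$ blocks of size $n/k$. The Efron–Stein inequality then reduces the problem to adding a single planted column, whose effect is controlled by the information about one entry. This gains a factor of $k$. To pass to streams, we use Jayram's cut-and-paste inequality [Jay09] and random interval systems in the manner of Lovett and Zhang [LZ23].

### 2.2 Using the fact that memory forgets

Suppose $k$ players each hold $n/k$ consecutive rows. By writing $\tilde O(n^2/k^3)$ bits each, they can put a sufficient submatrix on a blackboard. A stronger bound must therefore use the fact that old memory states are lost.

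Condition on the memory states at the two ends of an interval. A *density-restoring partition* [GLMWZ16, GPW17], a relative of presampling [Unr07], fixes roughly $psk/n$ rows. Every set of other rows is then missing much less than $n/k$ bits of entropy per row. If $ps\ll n^2/k^2$, few of the fixed rows are planted. We approximate the likelihood ratio of the interval by planting only in the fixed rows.

We compare this approximation for an interval with the product of the approximations for its two halves. Charging errors to a binary tree over time is familiar from cell-probe bounds [PD06]. Here each comparison conditions only on the states along one path of the tree, so remembered rows never accumulate.

A second-moment calculation bounds each error by about $k^2/n$. It uses hypercontractivity, as in [GKKRW07], and the spectral norm of $X$. The tree has about $k$ nodes, so the total error is about $k^3/n$.

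### 2.3 Organization of the paper

Section 3 collects standard tools. Sections 4 and 5 prove Theorems 1.3 and 1.2, respectively. Section 6 derives the memory-sample tradeoffs. Appendix A proves two lemmas used in Section 5.

## 3 Preliminaries

We take $m,n\ge2$ and $p,s,r,k\ge1$, and write $\sigma=ps$. The symbol $\log$ has base two, while information is measured in nats. The submatrix of $X$ on rows $A$ is $X_A$, and $\|\cdot\|$ is the Euclidean or operator norm.

**Streaming algorithms.** The next state may be any function of the current state, the current row, its position and the pass number. The output is a function of the last state. By fixing the best random string, we may assume that the algorithm is deterministic.

**Column blocks.** Let $t=\lfloor n/k\rfloor\ge n/(2k)$. A uniform $k$-set can be drawn by choosing $k$ disjoint random blocks $T_1,\dots,T_k$ of size $t$, and then one uniform column in each. It suffices to bound the advantage for fixed blocks and fixed contents of the leftover columns. In the proofs we therefore take $n=kt$, and $S$ has one independent uniform element in each block.

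**Hellinger distance.** For nonnegative random variables put $d(F,G)^2=\mathbb E(\sqrt F-\sqrt G)^2$. For distributions, apply this definition to their densities. Then $d$ is a metric and $d^2(F,G)\le\mathbb E|F-G|$. Also, $d^2$ is jointly convex, so conditional expectation cannot increase it. For probability distributions, $\mathrm{TV}\le d$ and $d^2\le\mathrm{KL}\le\chi^2$.

**Fact 3.1** ([Jay09]; see [BGMNW16, Theorem E.1]). *Consider a blackboard protocol with independent inputs, where a bit $b_j$ selects one of two laws for the input of player $j$. If $\Pi_b$ is the law of the transcript, then $d^2(\Pi_{\mathbf 0},\Pi_{\mathbf 1})\le O(1)\sum_jd^2(\Pi_{\mathbf 0},\Pi_{e_j})$.*

**Fact 3.2** (Efron–Stein; see [BLM13]). *Let $S'$ be an independent copy of $S$, and let $S^g$ be $S$ with its element in $T_g$ resampled. For vector-valued $f$,*
$$\mathbb E\|f(S)-f(S')\|^2\le\sum_g\mathbb E\|f(S)-f(S^g)\|^2.$$

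**Fact 3.3** ([Ver18, Theorems 4.4.5 and 6.3.2]). *There is an absolute constant $c_1$ such that each of the following holds with probability at least $1-2e^{-x}$.*

- *A uniform $a\times n$ sign matrix has norm at most $c_1(\sqrt a+\sqrt n+\sqrt x)$.*
- *For a fixed matrix $M$ and a uniform sign vector $y$, $\|My\|\le\|M\|_F+c_1\|M\|\sqrt x$.*

**Fact 3.4.** *Let $y,y'\in\{\pm1\}^n$ be independent, with densities $f,f'\le M$ relative to the uniform law. For $a\ge0$, we have $\mathbb Ee^{a\langle y,y'\rangle}\le e^{a^2n/2}M^{2a}$.*

*Proof.* Put $\rho=\tanh a$. The expectation equals $(\cosh a)^n\,\mathbb E[f(x)f'(x')]$, where $x,x'$ are $\rho$-correlated uniform strings. Two-function hypercontractivity [OD14] gives $\mathbb E[f(x)f'(x')]\le\|f\|_{1+\rho}\|f'\|_{1+\rho}$. Each norm is at most $M^\rho\le M^a$. ∎

## 4 A General Lower Bound for Planted Submatrices

In this section null entries have law $\nu_0$ and planted entries have law $\nu_1$, on a finite alphabet, with $\nu_1\le c\,\nu_0$. Problem 1.1 has $c=1/q$.

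**Theorem 4.1.** *If $ck^2\le n/(2+2\ln m)$, then the squared advantage of a $p$-pass, $s$-bit algorithm is*
$$O\left(\frac{c\,r^2k\,(ps+k)\log m}{mn}\right).$$

We first treat one player who holds one planted row. Let $F$ be a function of $N\le m$ rows that takes at most $2^\sigma$ values. Write $F_0$ for its null law, and $F_{S,i}$ for its law when only row $i$ is planted, on the columns $S$. Put $F_S=\frac1N\sum_iF_{S,i}$.

**Lemma 4.2.** *Under the hypothesis of Theorem 4.1, $\mathbb E_S\,d^2(F_0,F_S)=O\big(c(\sigma+k)/(tN)\big)$.*

*Proof.* Put $\xi=\nu_1/\nu_0$, $\kappa=ck/t$ and $\lambda=1+\ln m$, so that $\lambda\kappa\le1$. Averaged over $S$, a planted row has likelihood ratio
$$\bar\mu(x)=\prod_g\frac1t\sum_{u\in T_g}\xi(x_u)\le\exp\Big(\frac1t\sum_u(\xi(x_u)-1)\Big).$$
Under the null, $\xi$ has mean $1$ and variance at most $c$. Hence $\mathbb E_0\bar\mu^2\le e^\kappa\le1+2\kappa$. The inequality $e^x\le1+x+x^2$ for $x\le1$ gives $\mathbb E_0\bar\mu^\lambda\le e^{\lambda^2\kappa}\le e^\lambda$. Therefore
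$$\mathbb E_0(\bar\mu-e^3)_+\le e^{-3(\lambda-1)}e^\lambda=e/m^2.\tag{1}$$

Let $\bar F=\mathbb E_SF_S$. Its input has likelihood ratio $\frac1N\sum_i\bar\mu(X_i)$, so the $\chi^2$ bound gives $d^2(F_0,\bar F)\le2\kappa/N$.

To compare $F_S$ with $\bar F$, use convexity, then Fact 3.2 for $\sqrt{F_S}$, then the triangle inequality through $F_{S\cup S^g}$:
$$\mathbb E\,d^2(F_S,\bar F)\le\sum_g\mathbb E\,d^2(F_S,F_{S^g})\le\frac4t\sum_u\mathbb E\,d^2(F_S,F_{S\cup\{u\}}).$$
Let $I_{S,i}$ denote mutual information when row $i$ is planted on $S$. For $u\notin S$, convexity of KL and $\nu_1\le c\nu_0$ give
$$\mathrm{KL}(F_{S\cup\{u\},i}\,\|\,F_{S,i})\le c\,I_{S,i}(X_{iu};F).$$
For fixed $S$ and $i$ the entries are independent, so these informations sum to at most $I_{S,i}(X_i;F)$. By convexity,
$$\mathbb E\,d^2(F_S,\bar F)\le\frac{4c}{tN}\sum_i\mathbb E_S\,I_{S,i}(X_i;F).\tag{2}$$

We now change to the null measure, adapting [GHPS26, Section 4.2]. Let $F^*=(1-\frac1{2m})F_0+\frac1{2m}\mathrm{Unif}$. Let $f_i(x)$ be the KL divergence, relative to $F^*$, of the law of $F$ when $X_i=x$ and the other rows are null. Then $0\le f_i\le\sigma+\ln(2m)$ and $\mathbb E_0f_i\le I_0(X_i;F)+1/m$. Mutual information is at most the average divergence from any fixed law. So (1) gives
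$$\mathbb E_S\,I_{S,i}(X_i;F)\le\mathbb E_0[\bar\mu f_i]\le e^3\Big(I_0(X_i;F)+\frac1m\Big)+\frac{e(\sigma+\ln 2m)}{m^2}.$$
Since $\sum_iI_0(X_i;F)\le\sigma$, the sum in (2) is $O(\sigma)$. ∎

*Proof of Theorem 4.1.* Bisect $[m]$ recursively, stopping at intervals that contain at most one element of $R$. Let $I_1,\dots,I_r$ be the occupied intervals. Given these intervals, the planted rows are independent and uniform in them.

An interval $P$ of the bisection tree is split with probability at most $(r|P|/m)^2$, and each half has length at least $|P|/3$. Each of the $O(\log m)$ levels thus contributes $O(r^2/m)$ to $\mathbb E\sum_j1/|I_j|$. If $r=1$, this sum is just $1/m$. In both cases,
$$\mathbb E\sum_j\frac1{|I_j|}=O\Big(\frac{r^2\log m}m\Big).\tag{3}$$

Give each final interval to a player, who writes the outgoing memory state on a blackboard in each pass. For fixed $S$, apply Fact 3.1. In the term for player $j$, fix the other players' null inputs, using convexity. The transcript is then a function of $X_{I_j}$ with at most $2^\sigma$ values. By Lemma 4.2, this term averages over $S$ to $O(c(\sigma+k)/(t|I_j|))$. Unoccupied intervals contribute zero. Now use (3), $\mathrm{TV}\le d$ and Jensen's inequality. ∎

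## 5 Near-Optimal Multi-pass Lower Bound for Biclique

Define
$$J=\big\lceil\sqrt{\log(rk)}+\log\log(mn)\big\rceil+10,\qquad L=2^J.$$
Thus $L=O(2^{\sqrt{\log(rk)}}\log(mn))$ and $L^J\ge rk$.

**Theorem 5.1.** *There is an absolute constant $C$ with the following property. Suppose that $q=1/2$,*
$$rk\Big(\frac rm+\frac kn\Big)\le L^{-C}\qquad\text{and}\qquad ps\le L^{-C}\,\frac{mn}{rk}.$$
*Then every $p$-pass, $s$-bit algorithm for Problem 1.1 has advantage at most $3/L$.*

Put $\delta=L^{-C}$ and $\varepsilon=\delta/r$. We write $a\lesssim b$ if $a\le L^{O(1)}b$, with an absolute exponent that does not depend on $C$. In particular $2^{O(J)}\lesssim1$ and $\log(mn)\lesssim1$. The constant $C$ is chosen last. Entries are now $\pm1$, with $+1$ denoting an edge.

### 5.1 Making the planted rows independent

Cut the stream into $2^D$ consecutive *windows* whose lengths differ by at most one, where $rL^2\le2^D<2rL^2$. The probability that some window contains more than $J$ planted rows is at most $2rL^2(2/L^2)^{J+1}\le1/L$. Discard this event and condition on the number of planted rows in each window.

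Let $N=\lfloor m/(2^DJ)\rfloor$. In a window with $j$ planted rows, choose $j$ disjoint random sets of size $N$, called *classes*. Picking one uniform row from each class gives the correct conditional law of $R$. Fix the classes.

Finally, let each class independently contribute no row with probability $\eta=1/(rL)$. This changes the planted law by at most $1/L$ in total variation. It remains to bound the advantage by $1/L$ for this new law of $R$.

Now $R$ is independent across classes, and $\gamma_i:=\Pr[i\in R]\le1/N$. Each window has length $\lesssim N$. The hypotheses give
$$\frac kN+\frac kt\lesssim\varepsilon,\qquad\frac\sigma{Nt}\lesssim\delta,\qquad\varepsilon\ge\frac1m.\tag{4}$$

From here on, $\mathbb E$ refers to a **uniform** matrix $X$, independent of $S$ and $R$. Planting is expressed through the likelihood ratios
$$\mu_B=\prod_{i\in B}\prod_{u\in S}(1+X_{iu}),\qquad B\subseteq[m].$$

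### 5.2 Planting in dense rows

Let $[B]=B$ if $|B|\le3J$, and $[B]=\emptyset$ otherwise. For a set of rows $A$, define
$$H(A)=\mathbb E_R\,\mu_{[R\cap A]}>0,\qquad\beta(A)=\frac1t\sum_{i\in A}\gamma_i\sum_uX_{iu}.$$
Thus $H(A)$ is a truncated likelihood ratio for planting only in $A$. The function $\beta$ is additive over disjoint sets.

Let $\tau=L^{c_0}$, where the absolute constant $c_0$ is fixed in Appendix A. Put
$$\lambda=\tau L^9,\qquad\ell=\frac t{12J\lambda},\qquad h=\frac{2\sigma+\tau}\ell,\qquad h^*=(D+3)h.$$
By (4), $h^*/N\lesssim\delta$. For large $C$ we therefore have $4h^*/N\le\sqrt\delta$.

A set of rows is *small* if it is the union of at most two whole windows and at most $h^*$ further rows.

A *dense partition* $(\mathcal F,A)$ divides the set of matrices into cells and assigns a small set $A$ to each cell. Some cells, of total probability at most $m2^{-\tau}$, are *exceptional*. The others are *regular*, and on each of them:

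- $X_A$ is constant;
- for every set $V$ disjoint from $A$, the conditional law of $X_V$ has density at most $2^{\ell|V|}$ relative to the uniform law.

The next two lemmas are proved in Appendix A. The sets in them may depend arbitrarily on $X$, but not on $S$ or $R$.

**Lemma 5.2.** *If $(\mathcal F,A)$ is a dense partition and $A'\supseteq A$ is small, then*
$$d^2\big(\mathbb E[H(A')\mid\mathcal F,S],\ \mathbb E[H(A)\mid\mathcal F,S]\big)\lesssim\varepsilon.$$

**Lemma 5.3.** *Let $A$ be small.*

*(a) $|\mathbb EH(A)-1-\mathbb E\beta(A)|\lesssim\varepsilon$.*

*(b) If $A=A_1\cup A_2\cup A_3$ and no window meets two of the parts, then $\mathbb E|H(A_1)H(A_2)H(A_3)-H(A)|\lesssim\varepsilon$.*

*(c) If $|A|\le h$, then $\mathbb E|H(A)-1|\lesssim\delta$.*

### 5.3 The tree of intervals

Take the complete binary tree whose leaves are the windows. A node $v$ corresponds to an interval $I_v$ containing $r_v$ classes. Its *boundary* $w_v$ lists the memory states at both ends of $I_v$ in every pass, so it has at most $2^{2\sigma}$ values. Let $\mathcal Y_v(w)$ be the set of submatrices on $I_v$ that, in every pass, carry the incoming state of $w$ to its outgoing state.

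The *frontier* of $v$ consists of $v$ and the siblings of $v$ and of its ancestors. Its intervals partition $[m]$. Let $\mathcal P_v$ be the tuple of their boundaries.

By induction along the execution, the inputs that produce a given attainable value of $\mathcal P_v$ form exactly the product of the corresponding sets $\mathcal Y$. Hence, **given $\mathcal P_v$, the submatrices on the frontier are independent and uniform on these sets**. Write $\mathbb E_v=\mathbb E[\,\cdot\mid\mathcal P_v,S]$. Siblings have the same frontier.

We partition each $\mathcal Y_v(w)$ and attach a set $U\subseteq I_v$ to each cell. At a leaf, use singletons and $U=I_v$. At an internal node, use the greedy procedure of [GPW17]. While the remaining set $\mathcal Y$ has uniform measure at least $2^{-2\sigma-\tau}$, choose a maximal $U$, possibly empty, for which some $x_U$ satisfies
$$\Pr_{X\in\mathcal Y}[X_U=x_U]\ge2^{(\ell-n)|U|}.$$
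Remove the cell $\mathcal Y\cap\{X_U=x_U\}$ and repeat.

The displayed probability is at most $2^{2\sigma+\tau-n|U|}$, so $|U|\le h$. By maximality, $X_V$ has density at most $2^{\ell|V|}$ on the cell for every $V\subseteq I_v\setminus U$. The final remainder is exceptional and receives $U=\emptyset$. Summed over $w$, the exceptional cells of $v$ have probability at most $2^{-\tau}$.

Let $U_v$ be the set attached to the cell of the actual input. Let $O_v$ be the union of these sets over the other nodes of the frontier, and put $A_v=O_v\cup U_v$. Let $\mathcal F_v$ record $\mathcal P_v$ and the cells of all frontier nodes. By the product structure, $(\mathcal F_v,A_v)$ is a dense partition.

Define the true likelihood ratio, its approximation, and a weight:
$$\Lambda_v=\mathbb E_v\,\mu_{R\cap I_v},\qquad\hat\Lambda_v=\mathbb E_vH(U_v),\qquad M_v=\hat\Lambda_v\,\mathbb E_vH(O_v).$$
At a leaf, $\hat\Lambda_v=\Lambda_v$. For an internal node with children $v_0,v_1$, conditional independence gives $\Lambda_v=\mathbb E_v[\Lambda_{v_0}\Lambda_{v_1}]$. For such a node put
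$$Z_v=\frac{\mathbb E_v[\hat\Lambda_{v_0}\hat\Lambda_{v_1}]}{\hat\Lambda_v},\qquad K_v=\frac{\hat\Lambda_{v_0}\hat\Lambda_{v_1}}{\mathbb E_v[\hat\Lambda_{v_0}\hat\Lambda_{v_1}]}.$$
Note that $\mathbb E_vK_v=1$.

**Lemma 5.4.** *For an internal node $v$ and either child $v'$,*
$$d^2(M_v,M_vZ_v)\lesssim\varepsilon,\qquad d^2(M_vZ_vK_v,M_{v'})\lesssim\varepsilon,$$
$$\big|\mathbb E[M_v(1-Z_v)]-\mathbb E[\beta(U_v)-\beta(U_{v_0})-\beta(U_{v_1})]\big|\lesssim\varepsilon.$$

*Proof.* Put $G=H(O_v)H(U_{v_0})H(U_{v_1})$. Conditional independence gives
$$M_v=\mathbb E_v[H(O_v)H(U_v)],\qquad M_vZ_v=\mathbb E_vG,\qquad M_vZ_vK_v=\mathbb E_{v'}G.$$
By Lemma 5.3(b), the following hold up to $L^1$ errors $\lesssim\varepsilon$:
$$M_v\approx\mathbb E_vH(A_v),\qquad M_vZ_v\approx\mathbb E_vH(A_{v'}),\qquad M_vZ_vK_v\approx\mathbb E_{v'}H(A_{v'})\approx M_{v'}.$$
This proves the second claim and, with Lemma 5.3(a), the third.

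For the first claim, apply Lemma 5.2 to both $(\mathcal F_v,A_v)$ and $(\mathcal F_{v'},A_{v'})$, with the same small set $A'=A_v\cup A_{v'}$. Both partitions refine $\mathcal P_v$. So $\mathbb E_vH(A_v)$ and $\mathbb E_vH(A_{v'})$ are each within squared distance $\lesssim\varepsilon$ of $\mathbb E_vH(A')$. ∎

### 5.4 Proof of Theorem 5.1

We bound $\psi_v=\ln(\hat\Lambda_v/\Lambda_v)$ from above. It vanishes at the leaves. At an internal node,
$$\Lambda_v=\hat\Lambda_vZ_v\,\mathbb E_v\big[K_ve^{-\psi_{v_0}-\psi_{v_1}}\big],$$
so Jensen's inequality gives
$$\psi_v\le-\ln Z_v+\mathbb E_v[K_v(\psi_{v_0}+\psi_{v_1})].\tag{5}$$

We also need a crude bound. For each class $\Gamma\subseteq I_v$, let $x_\Gamma=\sum_{i\in\Gamma}\gamma_i\mu_{\{i\}}$. Then $H(U_v)\le\prod_\Gamma(1+x_\Gamma)$, while $\mathbb E_R\,\mu_{R\cap I_v}=\prod_\Gamma(\eta+x_\Gamma)$. Therefore
$$\psi_v\le r_v\ln(1/\eta).\tag{6}$$

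Let $\mathcal G_v$ be the event $1/2\le Z_v\le2$, and let $o$ be the root. Define weights by
$$Q_o=M_o=\hat\Lambda_o,\qquad Q_{v'}=Q_v\mathbf 1_{\mathcal G_v}K_v\quad\text{for each child }v'\text{ of }v.$$
Use (5) on $\mathcal G_v$ and (6) on its complement, and iterate down the tree. With $\phi_v=-\mathbf 1_{\mathcal G_v}\ln Z_v$, this gives
$$\mathbb E[\hat\Lambda_o\psi_o]\le\sum_{v\text{ internal}}\Big(\mathbb E[Q_v\phi_v]+r_v\ln(1/\eta)\,\mathbb E[Q_v\mathbf 1_{\mathcal G_v^c}]\Big).\tag{7}$$

**Comparing the weights.** Lemma 5.4 says that $\mathbb E[M_v(\sqrt{Z_v}-1)^2]\lesssim\varepsilon$. Hence $\mathbb E[M_v\mathbf 1_{\mathcal G_v^c}]\lesssim\varepsilon$. Multiplication by $K_v$ preserves the distance between functions of $(\mathcal P_v,S)$, so
$$d(Q_{v'},M_{v'})\le d(Q_v,M_v)+\sqrt{\mathbb E[M_v\mathbf 1_{\mathcal G_v^c}]}+d(M_v,M_vZ_v)+d(M_vZ_vK_v,M_{v'}).$$
Since the depth is $D\lesssim1$, every node has $d^2(Q_v,M_v)\lesssim\varepsilon$. It follows that
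$$\mathbb E[Q_v\mathbf 1_{\mathcal G_v^c}]\le2\,\mathbb E[M_v\mathbf 1_{\mathcal G_v^c}]+2d^2(Q_v,M_v)\lesssim\varepsilon.$$

For numbers $Q,M\ge0$ and $|\phi|\le1$,
$$(Q-M)\phi=(\sqrt Q-\sqrt M)^2\phi+2(\sqrt Q-\sqrt M)\sqrt M\,\phi\le2(\sqrt Q-\sqrt M)^2+M\phi^2.$$
Moreover, $\phi_v+\phi_v^2\le1-Z_v+O(1)(\sqrt{Z_v}-1)^2$. This follows from Taylor's theorem on $\mathcal G_v$, and holds off $\mathcal G_v$ because $\phi_v=0$ there. Thus
$$\mathbb E[Q_v\phi_v]\le\mathbb E[M_v(1-Z_v)]+L^{O(1)}\varepsilon.$$

**Summing over the tree.** There are $\lesssim r$ internal nodes, and their values $r_v$ sum to $Dr\lesssim r$. The $\beta$-terms of Lemma 5.4 telescope, so (7) becomes
$$\mathbb E[\hat\Lambda_o\psi_o]\le\mathbb E\beta(U_o)-\mathbb E\beta([m])+L^{O(1)}r\varepsilon.$$
Here $\mathbb E\beta([m])=0$. By Lemma 5.3(a), $\mathbb E\beta(U_o)$ differs from $\mathbb E\hat\Lambda_o-1$ by $\lesssim\varepsilon$. Using $(\sqrt a-\sqrt b)^2\le a\ln(a/b)-a+b$ and $\mathbb E\Lambda_o=1$, we obtain
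$$d^2(\hat\Lambda_o,\Lambda_o)\lesssim r\varepsilon=\delta.$$
Lemma 5.3(c) gives $d^2(\hat\Lambda_o,1)\lesssim\delta$. So $d(\Lambda_o,1)\le1/L$ once $C$ is large.

Finally, $\Lambda_o$ is the likelihood ratio of $(S,w_o)$ between the planted and null experiments, and $w_o$ determines the output. Adding the error $2/L$ from Section 5.1 proves the theorem. ∎

### 5.5 Application: maximum biclique

In the vertex-arrival model, each vertex arrives with its edges to the earlier vertices. The size of the maximum biclique is the largest $j$ for which the graph contains $K_{j,j}$.

**Corollary 5.5.** *Fix $\zeta>0$, and let $n$ be large and $1\le\alpha\le n^{1/3-\zeta}$. An algorithm that $\alpha$-approximates the maximum biclique of every $n$-vertex graph under vertex arrivals, with probability at least $2/3$, has*
$$ps\ge\frac{n^2}{\alpha^2\,2^{O(\sqrt{\log\alpha})}(\log n)^{O(1)}}.$$

*Proof.* Use Problem 1.1 with $\lfloor n/2\rfloor$ rows and columns, $q=1/2$ and $r=k=\lceil4\alpha\log n\rceil$. Present the column vertices first, and then the rows. By a union bound, the null graph has no biclique larger than $3\log n$ with probability $1-o(1)$. The approximation therefore gives advantage $1/3-o(1)$, and Theorem 5.1 applies. ∎

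## 6 Memory-Sample Tradeoffs for Planted Biclique

**Corollary 6.1.** *Suppose a $p$-pass, $s$-bit algorithm solves the distributional problem with $m$ samples. Let $\Delta=2^{C'\sqrt{\log n}}$ for a large absolute constant $C'$.*

*(a) If $m\le n^2/(k^3\Delta)$, then $ps\ge n^2/(k^2\Delta)$.*

*(b) If $k^2\le n/(2+2\ln m)$, then $ps+k=\Omega(n^3/(mk^3\log m))$.*

*Proof.* By Markov's inequality, $|R|\le10mk/n$ with probability at least $0.9$. Hence for some $1\le r\le10mk/n$, the algorithm has advantage at least $1/5$ on Problem 1.1. Part (b) follows from Theorem 4.1. In part (a), we have $L\le2^{O(\sqrt{\log n})}$ and
$$rk\Big(\frac rm+\frac kn\Big)\le\frac{110\,mk^3}{n^2},\qquad\frac{mn}{rk}\ge\frac{n^2}{10k^2}.$$
Now apply Theorem 5.1. ∎

The first two upper bounds in the table come from storing a submatrix. For the third, split the stream into epochs of $m_0=O((n/k)^2\log n)$ rows. By Hoeffding's inequality, one counter decides within an epoch whether a given column is planted. It suffices to test $O(n/k)$ columns in total. Spreading these tests over the epochs uses $\tilde O(n^3/(mk^3))$ bits.

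**Remark 6.2.** Both of our proofs bound the distance between the joint laws of $S$ and the final state, with $S$ independent of $X$ under the null. They therefore still apply if $S$ is announced after the last pass.

For that variant, take $m=n$, $q=1/2$ and $r=k$, with $n^{1/3}\ll k\le\sqrt n$. Keep the sums of $an^2/k^3$ columns, for a large constant $a$. About $an/k^2$ of them lie in $S$. Planting shifts their total by $\Theta(an/k)$, against a standard deviation of $O(\sqrt a\,n/k)$. So $\tilde O(n^2/k^3)$ bits suffice, and the exponent $1/3$ cannot be raised for this variant. Extending Theorem 1.2 to larger $k$ would require an argument that keeps $S$ hidden.

## Appendix A. Proofs from Section 5

### A.1 Typical matrices

For a set $B$ of rows, put $\Phi(B)=\mathbb E_S\,\mu_B$ and $\pi_u(B)=\prod_{i\in B}(1+X_{iu})$. Define
$$\omega_{U,g}=\frac1t\sum_{u\in T_g}\prod_{i\in U}X_{iu},\qquad\omega_U=\sum_g\omega_{U,g},\qquad z_g(B)=\sum_{\emptyset\ne U\subseteq B}\omega_{U,g}.$$
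Then $z_g(B)\ge-1$ and
$$z(B):=\sum_gz_g(B)=\frac1t\sum_u(\pi_u(B)-1),\qquad\Phi(B)=\prod_g(1+z_g(B))\le e^{z(B)}.$$

We use an elementary inequality. If $a_j\ge-1$, $W\ge0$ and $a=\sum_ja_j\le W$, then
$$\Big|\prod_j(1+a_j)-1-a\Big|\le4e^W\Big(a^2+\sum_ja_j^2\Big).\tag{8}$$
Indeed, the product is at most $e^a\le1+a+e^Wa^2$. If every $a_j\ge-1/2$, it is at least $\exp(a-\sum a_j^2)\ge1+a-\sum a_j^2$. Otherwise it is nonnegative, while $1+a\le e^W\le4e^W\sum a_j^2$.

Call a quantity *negligible* if it is at most $(mn)^{O(J)}2^{-\Omega(\tau)}$, with absolute constants independent of $c_0$. We fix $c_0$ so large that all the negligible quantities below are at most $1/m\le\varepsilon$.

Call $X$ *typical* if:

- $\omega_U^2\le\tau k/t$ and $\omega_{U,g}^2\le\tau/t$ for all $g$ and all $1\le|U|\le9J$;
- $\|X_A\|^2\le\tau(n+|A|)$ for every set of rows $A$.

Atypical matrices have negligible probability. This follows by union bounds from Hoeffding's inequality and from Fact 3.3 with $x=\tau|A|/(6c_1^2)$.

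For typical $X$ and $|B|\le9J$, (4) gives $z(B)^2+\sum_gz_g(B)^2\lesssim\varepsilon$. By (8), for large $C$,
$$|\Phi(B)-1-z(B)|\lesssim\varepsilon,\qquad\Phi(B)\le2.\tag{9}$$

For fixed $B$ with $|B|\le9J$, we have $\mathbb E\,\Phi(B)^2=(1+(2^{|B|}-1)/t)^k\le e$. By Cauchy–Schwarz and a sum over $B$,
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\max_{|B|\le9J}\Phi(B)\Big]\text{ is negligible whenever }\Pr[\mathcal E]\text{ is negligible.}\tag{10}$$

**Claim A.1.** *Fix a typical $X$ and a small set $A$. Let $B\subseteq A$ be obtained by choosing at most one row from each class, independently, with $\theta_i=\Pr[i\in B]\le2/N$. Put $a_u=\sum_i\theta_iX_{iu}$ and $b_u=\mathbb E_B\,\pi_u([B])-1$. Then $\sum_i\theta_i\le2J+1$ and*
$$\mathbb E_B\big[2^{|B|}\mathbf 1_{|B|>3J}\big]\lesssim\frac\varepsilon k,\qquad\frac1t\sum_u|b_u-a_u|\lesssim\varepsilon,\qquad\frac1t\sum_ub_u^2\lesssim\varepsilon.$$

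*Proof.* The two windows contribute at most $2J$ rows to $B$. The number $Y$ of further rows has mean at most $2h^*/N\le1$, and $\Pr[Y\ge j]\le(2h^*/N)^j$. So $\sum_i\theta_i\le2J+1$, and the first expectation is at most
$$L^2\sum_{j>J}(4h^*/N)^j\le L^2\delta^{J/2}\le L^2\delta L^{-J}\le L^2\varepsilon/k.$$

For each class $\Gamma$, put $a_{\Gamma u}=\sum_{i\in\Gamma}\theta_iX_{iu}$. Then $\mathbb E_B\,\pi_u(B)=\prod_\Gamma(1+a_{\Gamma u})$. Let $e_u=a_u^2+\sum_\Gamma a_{\Gamma u}^2\lesssim1$. The bound just proved and (8) give $|b_u-a_u|\lesssim e_u+\varepsilon/k$, and hence also $b_u^2\lesssim e_u+\varepsilon/k$. Since $|A|\lesssim N$,
$$\frac1t\sum_ue_u\le\frac2t\,\|X_A\|^2\sum_i\theta_i^2\lesssim\frac{n+N}{tN}=\frac kN+\frac1t\lesssim\varepsilon.\qquad∎$$

### A.2 Proof of Lemma 5.3

By (10) and $|\beta(A)|\le rk$, atypical matrices contribute negligibly in all three parts. Fix a typical $X$.

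(a) Apply (9) and Claim A.1 with $B=R\cap A$. Up to errors $\lesssim\varepsilon$,
$$\mathbb E_SH(A)=\mathbb E_B\,\Phi([B])\approx1+\frac1t\sum_ub_u\approx1+\frac1t\sum_ua_u=1+\beta(A).$$

(b) By independence across windows, the product equals $\mathbb E_R\,\mu_{B'}$, where $B'=\bigcup_j[R\cap A_j]$ has at most $9J$ rows. We have $B'=[R\cap A]$ unless $|R\cap A|>3J$. By (9) and Claim A.1, the absolute difference has $S$-average at most $4\Pr[|R\cap A|>3J]\lesssim\varepsilon$.

(c) By (9), $\mathbb E_S|H(A)-1|\le3\Pr[R\cap A\ne\emptyset]\le3h/N\lesssim\delta$. ∎

### A.3 Proof of Lemma 5.2

**Step 1: two copies.** Put $R_0=R\cap A$, $B_0=[R_0]$ and $B_1=[R\cap(A'\setminus A)]$. We have $B_0\cup B_1=[R\cap A']$ unless $|R\cap A'|>3J$. As in Lemma 5.3(b), replacing $H(A')$ by $\mathbb E_R[\mu_{B_0}\mu_{B_1}]$ therefore costs $\lesssim\varepsilon$ in $L^1$. Exceptional cells contribute negligibly by (10).

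On a regular cell, $\mu_{B_0}$ is determined by $R_0$ and $S$. Put $Z=\mathbb E[\mu_{B_1}\mid\mathcal F,R_0,S]$. By joint convexity and $(\sqrt Z-1)^2\le(Z-1)^2$, it suffices to bound $\mathbb E[\mathbf 1_{\rm reg}\,\mu_{B_0}(Z-1)^2]$.

Let $(X',B_2)$ be a conditionally independent copy of $(X,B_1)$ given $(\mathcal F,R_0)$. Then $X'$ is marginally uniform, and $X'_A=X_A$ on regular cells. Write $\Phi_{012}$ and $z_{012}$ for $\Phi$ and $z$ of the matrix that stacks $X_{B_0}$, $X_{B_1}$ and $X'_{B_2}$. Shorter subscripts denote the corresponding sub-stacks. Averaging over $S$ gives
$$\mathbb E[\mathbf 1_{\rm reg}\,\mu_{B_0}(Z-1)^2]=\mathbb E[\mathbf 1_{\rm reg}(\Phi_{012}-\Phi_{01}-\Phi_{02}+\Phi_0)].\tag{11}$$

A class not contained in $A$ meets it in at most $h^*\le N/2$ rows. So given $R_0$, each row outside $A$ lies in $R$ with probability at most $2/N$, and the classes remain independent. Thus Claim A.1 applies to each copy when its matrix is typical.

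**Step 2: an exponential moment.** Consider a fixed triple $(B_0,B_1,B_2)$ of sets of size at most $3J$. Call it *valid* for a cell if the cell is regular, $B_0\subseteq A$, and $B_1,B_2$ are disjoint from $A$. We claim that
$$\mathbb E[\mathbf 1_{\rm valid}\,e^{\tau z_{012}}]\le e.\tag{12}$$

The quantity $z_{012}$ is a sum of at most $L^9$ terms $\omega_U$. They are indexed by triples $U=(U_0,U_1,U_2)$ with $U_j\subseteq B_j$, not all empty. By convexity, it suffices to show $\mathbb E[\mathbf 1_{\rm valid}\,e^{\lambda'\omega_U}]\le e$ for $0\le\lambda'\le\lambda$. For large $C$, (4) gives $\lambda^2k/t\le1$.

Call $U$ *mixed* if $U_1$ and $U_2$ are both nonempty. On the valid event, an unmixed $\omega_U$ equals a statistic of just one of the uniform matrices $X,X'$. Its exponential moment is then at most $e^{\lambda^2k/(2t)}\le e$.

For mixed $U$, condition on a cell for which the triple is valid. Then $\omega_U=\langle y,y'\rangle/t$, where $y$ and $y'$ are the entrywise products of the rows of $X_{U_0\cup U_1}$ and of $X'_{U_2}$. These vectors are independent and have densities at most $2^{3J\ell}$. Fact 3.4 bounds the exponential moment by
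$$\exp\Big(\frac{\lambda^2k}{2t}+\frac{6J\ell\lambda}t\Big)\le e.$$
This proves (12).

**Step 3: discarding bad pairs.** Call a pair $(X,X')$ in a regular cell *good* if the following hold.

1. Both matrices are typical.
2. Every valid triple has $z_{012}\le1$.
3. For every valid triple $(U_0,V,U_2)$ with $U_2\ne\emptyset$, the entrywise product $y$ of the rows of $X_{U_0}$, $X_V$ and $X'_{U_2}$ satisfies
$$\|X_{A'}y\|^2\le\tau\big(n|A'|+t\|X_{A'}\|^2\big),\qquad\text{where }A'=A'(X).$$

There are $m^{O(J)}$ triples. By (12), condition 2 fails with negligible probability. For condition 3, fix $X$. Then $y$ has density at most $2^{3J\ell}$, so Fact 3.3 bounds the failure probability for one triple by $2^{3J\ell}\cdot2e^{-t}$. This is negligible because $3J\ell\le t/4$ and $t\ge\lambda^2\ge\tau$.

Thus bad pairs have negligible probability. By (12), $\mathbb E[\mathbf 1_{\rm valid}\Phi_{012}^2]\le1+e$ for each fixed triple. By Cauchy–Schwarz and a sum over triples, bad pairs contribute negligibly to the positive terms of (11).

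**Step 4: good pairs.** Fix a good pair and $R_0$. The sets $B_1$ and $B_2$ are now independent. Since $z_{012}\le1$, we have $\Phi_{012}\le e^{z_{012}}\le1+z_{012}+z_{012}^2$. Applying (9) to the other three terms, the integrand of (11) is at most
$$(z_{012}-z_{01}-z_{02}+z_0)+z_{012}^2+L^{O(1)}\varepsilon.$$

The bracket equals $\frac1t\sum_u\pi_u(B_0)(\pi_u(B_1)-1)(\pi'_u(B_2)-1)$, where primes refer to the second copy. Its average over $B_1,B_2$ is
$$\frac1t\sum_u\pi_u(B_0)\,b_ub_u'\le\frac{L^3}{2t}\sum_u(b_u^2+b_u'^2)\lesssim\varepsilon,$$
by Claim A.1.

Next, $z_{012}^2\le L^9\sum_U\omega_U^2$. The unmixed terms total $\lesssim k/t$ by typicality. A given mixed $U$ occurs with probability at most $\prod_{i\in U_1}\theta_i\prod_{i\in U_2}\theta'_i$, where $\theta,\theta'$ are the marginals in Claim A.1 for the two copies.

Write $U_1=V\cup\{i\}$ with $i\notin V$, and let $y$ be the vector in condition 3 for $(U_0,V,U_2)$. Then $\omega_U=\langle X_i,y\rangle/t$. Summing first over $i$ gives
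$$\sum_{i\in A'}\theta_i\,\frac{\langle X_i,y\rangle^2}{t^2}\le\frac{2\|X_{A'}y\|^2}{Nt^2}\lesssim\frac{nN+t(n+N)}{Nt^2}=\frac kt+\frac kN+\frac1t\lesssim\varepsilon.$$
There are at most $L^3$ choices of $U_0$. The total weights of the choices of $V$ and of $U_2$ are each at most $e^{2J+1}\lesssim1$. So the average of $z_{012}^2$ is $\lesssim\varepsilon$, and hence so is (11). ∎
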